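\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\ALG}{\textsc{Alg}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cost}{\operatorname{cost}}

\title{Narrowing the Gap for Dynamic Bin Packing\\ without Repacking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Dynamic Bin Packing. Items arrive and depart over time, each item stays in the bin it was first put into, and the cost is the largest number of bins in use at once. The best known upper bound on the optimal asymptotic competitive ratio is $2.788$. It was given by Coffman, Garey and Johnson when they introduced the problem in 1983. The best known lower bound is $8/3$.

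We improve both bounds and show that the ratio lies between $2.72$ and $2.778$, which removes more than half of the gap. The lower bound also holds for randomized algorithms. In view of the tight ratio $1.3871$ for algorithms that move a constant number of items per step, forbidding moves costs a factor between $1.96$ and $2.01$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the classical \emph{Bin Packing Problem}, items with sizes in $(0,1]$ have to be distributed over as few bins of capacity one as possible. The problem is a basic model for assigning jobs to machines or files to disks. In these applications the items are rarely known in advance, and they rarely stay forever.

Coffman, Garey and Johnson~\cite{CGJ} captured both aspects in the \emph{Dynamic Bin Packing Problem}. An item has to be packed when it arrives, it leaves at an unknown later time, and it cannot be moved in between. The cost of an algorithm is the peak number of nonempty bins, that is, the number of machines one has to own. It is compared to the peak of the offline optimum by means of the \emph{asymptotic competitive ratio}.

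If an algorithm may move a constant number of items in each step, the best possible ratio is known. Feldkord, Feldotto and Riechers~\cite{FFR} and, independently, Gupta et al.~\cite{GGKW} matched the lower bound $\alpha\approx1.3871$ of Balogh et al.~\cite{BBGR}. The original problem, in which nothing may be moved, has remained open. Its upper bound has not changed since 1983, and its lower bound has not changed since 2012.

The difficulty is that departures make the shape of a packing depend on its entire history. A single tiny item can keep a bin occupied. An algorithm can also hedge, by leaving room in some bins for big items that may come later. An upper bound therefore has to relate packings at different times, and a lower bound has to defeat all forms of hedging at once.

\subsection{Our Contribution}

We improve both bounds for Dynamic Bin Packing. The interval for the optimal ratio shrinks from $[8/3,\,2.788]$ to $[2.72,\,2.778]$. To the best of our knowledge, this is the first improvement of the upper bound since the problem was introduced. We do not determine the exact ratio, and we have no reason to believe that either of the new bounds is tight.

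The upper bound rests on a \emph{retention} argument for First Fit. An item of the final packing that arrives early occupies space while later bins are opened. If it arrives late, it has to be large. For the lower bound, we first force bins with items of size at most $1/2$, whose sizes increase through a fine range. We then force as many further bins as the optimum uses in total. A family of prices on the sizes shows that both steps succeed against every algorithm.

Our main result is the following.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time online algorithm for the Dynamic Bin Packing Problem with $\ALG\le2.778\cdot\OPT+\cO(1)$ on every input. No online algorithm for this problem has an asymptotic competitive ratio below $2.72$.
\end{theorem}

The lower bound $\alpha$ of~\cite{BBGR} also applies to inputs without departures, so $\alpha$ is the optimal ratio for a constant number of moves under the peak objective as well. Theorem~\ref{thm:main} thus shows that giving up these moves multiplies the optimal ratio by a factor between $1.96$ and $2.01$.

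\subsection{Related Work}

We restrict attention to one-dimensional models. In the \emph{Online Bin Packing Problem}, items neither depart nor move. Balogh et al.\ proved a lower bound of $1.54278$~\cite{BBDELlow} and an upper bound of $1.57829$~\cite{BBDELup}. A recent preprint reports a small improvement of the latter~\cite{Martin}.

For \emph{Dynamic Bin Packing}, Coffman et al.~\cite{CGJ} showed that the ratio of First Fit is between $2.75$ and $2.897$. By giving items larger than $1/2$ their own bins, they obtained the bound $5/2+\ln(4/3)\approx2.788$. They also proved a general lower bound of $2.5$, and of $2.388$ if the offline solution may not repack either. The second bound was raised to $2.428$ by Chan, Lam and Wong~\cite{CLW} and to $2.5$ by Chan, Wong and Yung~\cite{CWY}. Wong, Yung and Burcea~\cite{WYB} then reached $8/3$. See~\cite{MMSW} for a recent account. We use the offline optimum that may repack. Our upper bound carries over to the optimum that may not, but we make no such claim for our lower bound. Minimizing the total usage time of the bins~\cite{LTC} is a different problem.

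In \emph{Fully Dynamic Bin Packing}~\cite{IL}, items arrive, depart and may be moved. If the moved volume is bounded in terms of the size of the updated item, ratio $1+\varepsilon$ is possible~\cite{BJK}. If the number of moved items is bounded, the answer is $\alpha$~\cite{BBGR,FFR,GGKW}.

Several of our tools come from this literature. The algorithm we analyze is essentially the modified First Fit of~\cite{CGJ}, and Lemma~\ref{lem:position} is the basic observation of that paper. Pinning bins with single tiny items and finishing with items of size one is standard in lower bounds for the problem~\cite{CGJ,CWY}. Slowly increasing sizes and complementary items were used by Wong et al.~\cite{WYB}. Adding up weighted constraints and checking the sum bin by bin is the usual method for online lower bounds~\cite{vanVliet,BBDELlow}.

\subsection{Model}

An input is a finite sequence of arrivals and departures of items with sizes in $(0,1]$. An online algorithm puts each arriving item into a bin without knowing the rest of the input. The item stays there until it departs. The \emph{load} of a bin is the total size of its items and must never exceed $1$. An item \emph{opens} a bin if it is put into an empty one. Items are \emph{small} if their size is at most $1/2$ and \emph{big} otherwise.

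We write $\ALG$ for the maximum, over time, of the number of nonempty bins. We write $\OPT$ for the maximum, over time, of the smallest number of bins into which the present items can be packed. The asymptotic competitive ratio is $\limsup_{x\to\infty}\sup_{\OPT=x}\ALG/\OPT$. For a randomized algorithm, the input is fixed in advance and $\ALG$ is replaced by its expectation. All constants hidden in $\cO(\cdot)$ are absolute.

\section{Approach}\label{sec:approach}

Both bounds have the form $1+\sigma$. With $N=\OPT$, small items account for $\sigma N$ bins and big items for $N$ bins. Section~\ref{sec:upper} contains the upper bound, and Sections~\ref{sec:small} and~\ref{sec:big} contain the two parts of the lower bound.

For the upper bound, we look at the moment when First Fit reaches its last bin. An item of size $s$ can only pass a bin whose load exceeds $1-s$, and the classical analysis allows the adversary to choose these loads anew for every $s$. We show that it cannot always do so. Suppose that the final items of a bin have total size close to $1/2$ and are already present when an item of size $s$ passes. Then the bin needs one more item to reject the newcomer, and this item cannot be tiny if the index of the bin exceeds $N$. So volume is wasted. If instead a final item of the bin arrives later, then it competes for volume with the items that passed. This forces it to be large, which wastes volume at the end.

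For the lower bound, it helps to think of a greedy algorithm first. Tiny items fill $N$ bins. The adversary then raises a level $s$, lowers the loads of these bins to just above $1-s$, and spends the freed volume on items of size about $s$. Items slightly larger than $1/4$ open $N/3$ bins with three items each. Items of size $3/8$ open $N/6$ bins, and the sizes between $3/8$ and $1/2$ open another $\frac12\ln(\frac43)N$. At size $1/2$, one item of each triple can leave, which pays for $N/12$ more bins. This gives about $1.727N$ bins. Finally, each bin without tiny items is reduced to one item of some size $a$, and an item of size $1-a$ is forced into a new bin. The optimum packs these two items together and fills its remaining bins with items of size one.

A general algorithm can spread the tiny items thinly, and it can keep bins half empty in order to absorb the complementary items. Most of the lower bound proof deals with these two defenses. They cost us about $0.007$.

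\section{Packing with First Fit}\label{sec:upper}

The algorithm gives each big item a bin of its own. Small items are packed into a separate sequence of bins $B_1,B_2,\dots$, and each of them goes into the first bin in which it fits, whether or not that bin is empty.

Fix an input and let $N=\OPT$. At any time there are at most $N$ big items, and the total size of all items is at most $N$. Let $n$ be the largest index of a bin that is ever used, and consider a moment just before an item is put into $B_n$. We call the items that are in $B_1,\dots,B_{n-1}$ at this moment \emph{final}. Their total size in $B_i$ is denoted by $h_i$. Since $h_i>1/2$, each of these bins has at least two final items.

The \emph{position} of $B_i$ is $y_i=(i-1)/N$, and we let $\mu(y)=1-1/y$. A bin $B_i$ with $i<n$ is a \emph{lower bin} if $y_i\le10/7$ and an \emph{upper bin} otherwise. We may assume that there is an upper bin. For $s\in[3/10,1/2]$, let $U(s)$ be the total size of the final items of size at most $s$ in upper bins. Proofs that are not given in the main text are in the appendix.

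\begin{lemma}\label{lem:position}
If $y_i\ge1$, then every item that is ever put into $B_i$ has size at least $\mu(y_i)$.
\end{lemma}

\begin{lemma}\label{lem:count}
The number of upper bins is at most $U(1/2)+\int_{3/10}^{1/2}\frac{U(s)}{2s^2}\,ds$.
\end{lemma}

If $U(s)>0$, let $\tau(s)$ be the time at which the last item counted in $U(s)$ is packed. The next lemma is the retention argument.

\begin{lemma}\label{lem:retention}
At time $\tau(s)$, every lower bin $B_i$ has load larger than $1-s$. If moreover
\[
y_i\ge1,\qquad h_i\le1-s\qquad\text{and}\qquad U(s)>Ny_i\bigl(h_i-2\mu(y_i)\bigr),
\]
then its load at that time is at least $h_i+\mu(y_i)$.
\end{lemma}

\paragraph*{Choice of Parameters}
For $y\in[1,10/7]$ let $h(y)=\max\{1/2,\,2\mu(y)\}$. By Lemma~\ref{lem:position} we have $h_i\ge h(y_i)$. For $h\ge h(y)$ we define the possibly empty interval
\[
J(y,h)=\Bigl[\,0.32+\tfrac34\,y\bigl(h-2\mu(y)\bigr),\ 1-h\,\Bigr],
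\]
and we set $J(y,h)=\emptyset$ for $y<1$. These are the sizes $s$ for which we apply the second part of Lemma~\ref{lem:retention} to a bin at position $y$ with final load $h$. The wasted volume that we count for such a bin is
\[
e(y,s)=\begin{cases}s+\frac12-\frac1y&\text{if }y\le4/3,\\[2pt]
0.96\,(s-\frac14)&\text{if }y>4/3.\end{cases}
\]

\paragraph*{Analysis}
The first lemma turns wasted volume into a bound on $U$. The second shows that no choice of the final loads avoids the waste.

\begin{lemma}\label{lem:level}
For all $s\in[3/10,1/2]$,
\[
U(s)\le\frac{10s-3}{7}\,N-\sum_{i:\,s\in J(y_i,h_i)}e(y_i,s)+\cO(1),
\]
where the sum is over lower bins.
\end{lemma}

\begin{lemma}\label{lem:waste}
Let $F(y,h)=h-\frac12+\int_{J(y,h)}\frac{e(y,s)}{2s^2}\,ds$. Then the sum of $F(y_i,h_i)$ over all lower bins is at least $0.01564\,N-\cO(1)$.
\end{lemma}

\begin{lemma}\label{lem:upper}
The algorithm uses at most $1.778\,N+\cO(1)$ bins for small items.
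\end{lemma}

\begin{proof}
There are $\frac{10}{7}N+\cO(1)$ lower bins. The final items have total size at most $N$, so
\[
U(1/2)\le N-\sum_i h_i=\tfrac27N-\sum_i\bigl(h_i-\tfrac12\bigr)+\cO(1),
\]
with sums over lower bins. Lemmas~\ref{lem:count}, \ref{lem:level} and~\ref{lem:waste} now give
\begin{align*}
n&\le\frac{12}{7}N+N\int_{3/10}^{1/2}\frac{10s-3}{14s^2}\,ds-\sum_iF(y_i,h_i)+\cO(1)\\
&\le\Bigl(\frac{10}{7}+\frac57\ln\frac53-0.01564\Bigr)N+\cO(1).
\end{align*}
The claim follows from $\frac{10}{7}+\frac57\ln\frac53<1.79345$.
\end{proof}

\section{Forcing Bins with Small Items}\label{sec:small}

We turn to the lower bound and fix a deterministic algorithm. Let $\varepsilon>0$ be small. Let $\eta>0$ be sufficiently small in terms of $\varepsilon$, with $1/\eta$ a multiple of $8$, and let $N\ge1/\eta$ be an integer. The aim of this section is to force
\[
M=\lfloor(1.72-\varepsilon)N\rfloor
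\]
bins with small items. The adversary works in three steps, of which the last is described in Section~\ref{sec:big}.

\medskip\noindent\textbf{Step 1:}
The adversary releases $N/\eta$ items of size $\eta$, called \emph{grains}. If they occupy $M$ or more bins, it keeps one grain in each of $M$ bins, removes all others and releases $N$ items of size one. This forces $M+N$ bins with $\OPT\le(1+\cO(\eta))N$, and the input ends. From now on we assume that the grains occupy fewer than $M$ bins.

Let $z(B)$ be the load of bin $B$ at this point, so that $\sum_Bz(B)=N$. A nonempty bin is
\begin{itemize}
\item \emph{rich} if $z(B)\ge1/2$,
\item \emph{middle} if $1/4<z(B)<1/2$, and
\item \emph{poor} if $z(B)\le1/4$.
\end{itemize}
Grains now depart until every middle bin has load $1/4+\eta$ and every poor bin has a single grain. Bins that are opened in Step~2 are called \emph{clean} and have $z(B)=0$.

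\medskip\noindent\textbf{Step 2:}
The adversary plays the \emph{levels}
\[
s=\tfrac14+\eta,\qquad s=\tfrac38+\eta,\ \tfrac38+2\eta,\ \dots,\ \tfrac12
\]
in this order. In level $s$ it releases items with strictly increasing sizes from $(s-\eta/2,\,s)$, as long as the total size of the present items is at most $N-1/2$. Items of the first level are called \emph{quarters} and those of the other levels \emph{halves}. Items depart by the following rules.
\begin{enumerate}
\item[(R1)] If a half is put into a middle bin that holds a quarter, the quarter departs.
\item[(R2)] At the start of level $s$, and after each arrival and the application of (R1), grains depart from every rich or middle bin as long as it keeps a grain and a load of at least $1-s+\eta$.
\item[(R3)] At the start of the last level, every clean bin keeps only its first two items. A poor bin with at least two quarters keeps its grain and two quarters. Every other poor bin keeps only its grain.
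\end{enumerate}
Step~2 stops immediately when $M$ bins are nonempty. No rule empties a bin. We write $\ell_s(B)$ for the load of $B$ at the end of a completed level $s$, and $\ell_q(B)$ for its load at the end of the quarter level. For every completed level,
\begin{equation}\label{eq:full}
\sum_B\ell_s(B)>N-1/2 .
\end{equation}
A middle bin is \emph{idle} if it receives no item during Step~2.

\paragraph*{Analysis}
We first describe the possible contents of the bins. In particular, every level ends after finitely many arrivals.

\begin{lemma}\label{lem:structure}
The following holds in Step~2.
\begin{enumerate}
\item A rich bin receives at most one item. If it does, its load equals $z(B)$ until that arrival.
\item A middle bin receives either two quarters and nothing else, or at most one quarter and at most one half.
\item Rich and middle bins satisfy $\ell_s\le1-s+\cO(\eta)$. Unless they are idle, they have load at least $1/2$ at the end of Step~2.
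\item A poor or clean bin holds at most three items besides its grain, and three only if the first two are quarters. In the last level, a bin with two quarters receives nothing, and any other poor bin receives at most one item.
\end{enumerate}
\end{lemma}

To bound the optimum, we give each bin a \emph{weight} $w(B)$. Poor and clean bins have weight $1$. A rich or middle bin has weight $1/3$ for each quarter and $1/2$ for each half that it holds. Three quarters or two halves fit together, so all items other than grains can be packed into $\sum_Bw(B)+\cO(1)$ bins.

\begin{lemma}\label{lem:weight}
In Step~2, once the departures after an arrival have taken place, every bin satisfies $w(B)\le\frac43(1-z(B))$. Hence the items other than grains always fit into $0.96\,N+\cO(1)$ bins.
\end{lemma}

The next lemma is the core of the lower bound. Let $u$ be a level of halves that was started in Step~2. We assign a number $g_u(B)$ to every bin according to the table below, using the first row that applies. In Section~\ref{sec:big}, this number will be the volume that $B$ needs while big items of size about $1-u$ arrive.

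\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l}
Row&Bin at the end of Step~2&$g_u(B)$\\\hline
1&has received at least two quarters&$1/2$\\
2&idle&$9/8-u$\\
3&rich or middle; its quarter or half has size $d$ ($d=0$ if none)&$\max\{u,d\}$\\
4&poor&$1-u$\\
5&clean, opened in level $u$ or later&$1$\\
6&clean, with one item of size $a$&$a+1-u$\\
7&clean, with two items of sizes $a$ and $c$&$a+c$
\end{tabular}
\end{center}

\begin{lemma}\label{lem:prices}
For every such level $u$, we have $\sum_B\bigl(1-g_u(B)\bigr)\ge0.72\,N-\cO(\eta N)$.
\end{lemma}

The case $u=1/2$ already shows that the small items do their job.

\begin{lemma}\label{lem:reach}
Step~2 stops with $M$ nonempty bins.
\end{lemma}

\section{Combining Small and Big Items}\label{sec:big}

It remains to force $N$ further bins without losing any of the $M$ bins from Step~2, which we call \emph{old}. An old bin that contains a grain can be kept at almost no cost. A clean bin has to keep an item larger than $1/4$, and the optimum needs room for it. The adversary creates this room by releasing a big item of complementary size.

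Let $C_1,\dots,C_H$ be the clean bins in reverse order of opening, and let $a_j$ be the size of the first item of $C_j$. Then $1/2>a_1>\dots>a_H>1/4$. The grains occupy at least $N$ bins, so $H\le M-N<N$.

\medskip\noindent\textbf{Step 3:}
The adversary first performs the departures of (R3), whether or not the last level was reached. In every second idle bin, all grains but one depart. We call these idle bins \emph{reduced}. Round $j=1,\dots,H$ then proceeds as follows.
\begin{enumerate}
\item From every rich bin and every middle bin that is not idle, grains depart as long as the bin keeps a grain and a load larger than $a_j$. If the first item of $C_j$ is a quarter, all big items depart from the idle bins that are not reduced.
\item Items of size $1-a_j$ arrive until one of them opens a bin. This item is the \emph{partner} of $C_j$, and the others are \emph{surplus items}.
\item All items except the first depart from $C_j$.
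\end{enumerate}
After the last round, the adversary keeps the partners, the first items of the clean bins and one grain in every other old bin. Everything else departs, and $N-H$ items of size one arrive.

\paragraph*{Analysis}
Surplus items are what an algorithm gains by leaving bins partly empty. They take up volume, and each of them needs a separate bin in the optimum. The following lemmas show that the adversary can afford both.

\begin{lemma}\label{lem:surplus}
In round $j$, a surplus item can only be put into an idle bin, a poor bin without quarters, or a clean bin $C_i$ with $i\ge j$ that holds a single item. If the first item of $C_j$ is a quarter, it cannot be put into an idle bin that is not reduced. In particular, every round ends.
\end{lemma}

\begin{lemma}\label{lem:volume}
During the rounds, the total size of the present items is at most $N+\cO(\eta N)$.
\end{lemma}

\begin{lemma}\label{lem:homes}
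During the rounds, the items other than grains fit into $0.96\,N+\cO(\eta N)$ bins.
\end{lemma}

\begin{lemma}\label{lem:lower}
The adversary forces $M+N$ nonempty bins, and its input satisfies $N\le\OPT\le(1+\cO(\eta))N$.
\end{lemma}

\begin{proof}
At the end of Step~3, the $M$ old bins are nonempty. Each of the $H$ partners and each of the $N-H$ items of size one is alone in a bin. This gives $M+N$ bins. Step~1 shows that $\OPT\ge N$.

At every time, the total size is at most $N+\cO(\eta N)$, and the items other than grains fit into $N+\cO(\eta N)$ bins. In Steps~1 and~2 this follows from the construction and Lemma~\ref{lem:weight}. In the rounds it follows from Lemmas~\ref{lem:volume} and~\ref{lem:homes}. After the rounds there are at most $M$ grains, and the other items fit into $N$ bins because the first item of each clean bin fits with its partner.

Now add the grains greedily to a packing of the other items. If a new bin is needed, all earlier bins have load larger than $1-\eta$. So $(1+\cO(\eta))N$ bins suffice at every time.
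\end{proof}

Theorem~\ref{thm:main} follows. The upper bound is Lemma~\ref{lem:upper} together with at most $N$ bins for big items. For deterministic algorithms, the lower bound follows from Lemma~\ref{lem:lower} by letting first $N$ tend to infinity and then $\eta$ and $\varepsilon$ tend to zero. The next corollary extends it to randomized algorithms and records the result for small items.

\begin{corollary}\label{cor:random}
For deterministic as well as for randomized algorithms, the optimal asymptotic competitive ratio of Dynamic Bin Packing lies in $[2.72,\,2.778]$. If all items have size at most $1/2$, it lies in $[1.72,\,1.778]$.
\end{corollary}

\appendix

\section{Proofs from Section~\ref{sec:upper}}

\begin{proof}[Proof of Lemma~\ref{lem:position}]
When an item of size $a$ is put into $B_i$, the $i-1$ earlier bins have load larger than $1-a$. Hence $(i-1)(1-a)\le N$, which means $a\ge\mu(y_i)$.
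\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Every upper bin has at least two final items, and by Lemma~\ref{lem:position} their sizes lie in $[3/10,1/2]$. For such a size $a$,
\[
\frac12=a\Bigl(1+\int_a^{1/2}\frac{ds}{2s^2}\Bigr).
\]
Summing over all final items in upper bins gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:retention}]
The item packed at time $\tau(s)$ has size at most $s$ and fits into no lower bin. This proves the first statement.

For the second, write $\mu=\mu(y_i)$ and consider the final item of $B_i$ that arrives last. The bin has another final item, so by Lemma~\ref{lem:position} this one has size at most $h_i-\mu$. Suppose that it arrives after $\tau(s)$. At its arrival, the $i-1$ earlier bins have load larger than $1-h_i+\mu$, and all items counted in $U(s)$ are present in later bins. Using $(i-1)(1-\mu)=N$, we get
\[
N\ge(i-1)(1-h_i+\mu)+U(s)=N-Ny_i(h_i-2\mu)+U(s),
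\]
which contradicts the assumption on $U(s)$.

So all final items of $B_i$ are present at time $\tau(s)$. The load of the bin is larger than $1-s\ge h_i$, so it contains a further item. That item has size at least $\mu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
There are at least $\frac{10}{7}N$ lower bins. If $U(s)>0$, the first part of Lemma~\ref{lem:retention} gives
\[
U(s)\le N-\tfrac{10}{7}N(1-s)=\tfrac{10s-3}{7}N .
\]
This also holds if $U(s)=0$. For $s<0.32$ the sum in the lemma is empty, so we are done in that case. Let $s\ge0.32$.

\emph{Case 1: $U(s)>\frac43(s-0.32)N$.}
Every bin with $s\in J(y_i,h_i)$ satisfies the assumptions of the second part of Lemma~\ref{lem:retention}. Its load at time $\tau(s)$ is therefore at least
\[
\tfrac12+\mu(y_i)\ge1-s+e(y_i,s).
\]
Here we used that $\mu(y)>1/4$ for $y>4/3$. Adding these terms to the volume bound above proves the claim.

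\emph{Case 2: $U(s)\le\frac43(s-0.32)N$.}
We have $J(y,h)\subseteq J(y,h(y))$. For $y\le4/3$, we have $y(h(y)-2\mu(y))=2-3y/2$ and $1-h(y)=1/2$. For $y>4/3$, these two values are $0$ and $2/y-1$. So $s\in J(y,h(y))$ is equivalent to
\begin{equation}\label{eq:section}
\frac43-\frac89(s-0.32)\ \le\ y\ \le\ \min\Bigl\{\frac{10}{7},\frac{2}{1+s}\Bigr\}.
\end{equation}
The length of this interval increases for $s\le0.4$ and is convex for $s\ge0.4$. It equals $\frac{16}{225}+\frac{2}{21}<\frac16$ at $s=0.4$ and $0.16$ at $s=1/2$. So the sum in the lemma has at most $N/6+1$ terms, each of which is at most $s-1/4$. The claim follows from
\[
\frac43(s-0.32)+\frac16\Bigl(s-\frac14\Bigr)\le\frac{10s-3}{7}\qquad\text{for }s\le\frac12 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:waste}]
Bins with $y_i<1$ contribute $h_i-1/2\ge0$. Let $y\ge1$. Increasing $h$ by $x$ removes a length of at most $(1+3y/4)x$ from $J(y,h)$. Since $s-1/4\le s^2$, the integrand in $F$ is at most $1/2$ for $y\le4/3$ and at most $0.48$ for $y>4/3$. The factor $1+3y/4$ is at most $2$ and $29/14$, respectively. In both cases the product is at most $1$, so $F(y,h)$ is nondecreasing in $h$.

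The function $F(y,h(y))$ is piecewise Lipschitz, so the sum in the lemma is at least
\[
N\int_1^{10/7}F(y,h(y))\,dy-\cO(1).
\]
We split this integral into three parts. The term $h(y)-1/2$ contributes
\[
\int_{4/3}^{10/7}\Bigl(\frac32-\frac2y\Bigr)dy=\frac17-2\ln\frac{15}{14}>0.00487 .
\]
What remains is the integral of $e(y,s)/(2s^2)$ over the region~\eqref{eq:section} with $0.32\le s\le1/2$.

First consider $y\le4/3$ and write $s=0.32+r$. In the region we have $y>1.173$, hence $1/y-3/4\le0.64\,(4/3-y)$. Therefore
\[
\int_{4/3-8r/9}^{4/3}e(y,s)\,dy\ge\frac{8r}{9}\Bigl(0.07+r-0.32\cdot\frac{8r}{9}\Bigr)\ge\frac{8r}{9}\,(0.07+0.715\,r).
\]
With $\lambda=\ln(25/16)$,
\[
\int_{0.32}^{1/2}\frac{r}{2s^2}\,ds=\frac{\lambda-0.36}{2}>0.04314,\qquad
\int_{0.32}^{1/2}\frac{r^2}{2s^2}\,ds=\frac{0.2952-0.64\,\lambda}{2}>0.004788 .
\]
So this part contributes more than $\frac89(0.07\cdot0.04314+0.715\cdot0.004788)>0.00572$.

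Now consider $y>4/3$. For $s\le0.4$, the range of $y$ has length $2/21$. For $s\ge0.4$, it has length $\frac{2}{1+s}-\frac43\ge\frac89(\frac12-s)$, and $(s-1/4)/(2s^2)\ge15/32$. So this part contributes at least
\[
0.96\,\Bigl[\frac{2}{21}\cdot\frac12\Bigl(\ln\frac54-\frac{5}{32}\Bigr)+\frac89\cdot\frac{15}{32}\cdot\frac{1}{200}\Bigr]>0.00505 .
\]
The three parts add up to more than $0.01564$.
\end{proof}

\section{Proofs from Section~\ref{sec:small}}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
A bin with load at least $1-s+\eta$ cannot take an item of level $s$ or of a later level. So a bin that has lost a grain by (R2) receives nothing more in Step~2.

After its first item, a rich bin either loses a grain or has load larger than $3/4$. The same holds for a middle bin after its second quarter. After a half, a middle bin either loses a grain or has load larger than $5/8$, and all later items are larger than $3/8$. This proves the first two statements.

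After (R2), a rich or middle bin has load less than $1-s+2\eta$, or it has a single grain and load less than $1/2+3\eta$. A rich bin starts with load at least $1/2$, and a middle bin exceeds $1/2$ with its first item. Neither (R1) nor (R2) takes the load below $1/2$. This proves the third statement.

Four items larger than $1/4$ do not fit into a bin, and neither do a quarter and two halves. Items of the last level are larger than $1/2-\eta/2$, while two quarters have total size larger than $1/2+\eta$. So such an item does not fit with two quarters, and two such items do not fit with a grain.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
Poor and clean bins have $z\le1/4$ and weight $1$. A middle bin has $z<1/2$ and weight at most $2/3$. If a rich bin holds an item of size $d$ besides its grains, then $d\le1-z$ by Lemma~\ref{lem:structure}, and the weight of this item is at most $\frac43d$. There are at most $M$ bins and $\sum_Bz(B)=N$, so the total weight is at most $\frac43(M-N)\le0.96\,N$. An arrival needs at most one more bin until the departures have taken place.
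\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prices}]
All levels before $u$ were completed. We put prices on them and on Step~1. Let
\[
P(s)=\frac us-1,\qquad P_1=P\bigl(\tfrac38+\eta\bigr),\qquad b=0.08+1.12\,u .
\]
Note that $b\in[0.5,0.64]$ and $P_1\in[0,1/3]$. A level $s<u$ of halves gets the price $p_s=P(s)-P(s+\eta)$. The quarter level gets the price $p_q=b-P_1$, and Step~1 gets the price $p_0=0.72-b$. The prices are nonnegative and add up to $0.72$. Define
\[
\cost(B)=p_0\,z(B)+p_q\,\ell_q(B)+\sum_{3/8<s<u}p_s\,\ell_s(B).
\]
By~\eqref{eq:full} and $\sum_Bz(B)=N$, the total cost is at least $0.72\,N-1$. There are at most $M$ bins, so it suffices to show that
\[
\cost(B)\le1-g_u(B)+\cO(\eta)
\]
for every bin. In the rest of the proof we omit terms of order $\eta$.

A quarter contributes at most $b/4$ to the cost of its bin. A half of size $c$ from level $s<u$ contributes at most $cP(s)\le u-c\le u-3/8$. A half from a later level contributes nothing.

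For rich and middle bins, we use $\ell_s\le1-s$. Let
\[
\omega(u)=\int_{3/8}^uP(s)\,ds=u\ln\frac{8u}{3}-u+\frac38\ \ge0 .
\]
Summation by parts gives $\sum_sp_s(1-s)=\frac58P_1-\omega(u)$, where $P_1=8u/3-1$. So a rich or middle bin has cost at most $K(u)-p_0(1-z(B))$, where
\[
K(u)=p_0+\frac34\,p_q+\frac58\,P_1-\omega(u)=0.825-\frac{46}{75}\,u-\omega(u).
\]
The derivative of $K(u)+u$ is $\frac{29}{75}-\ln\frac{8u}{3}>0$, and $K(1/2)+1/2=\frac{343}{300}-\frac12\ln\frac43<1$. Hence
\begin{equation}\label{eq:K}
K(u)\le1-u .
\end{equation}
We now go through the rows of the table.

\emph{Row 1.} A middle bin has cost at most $K(u)-p_0/2=0.505-\frac{4}{75}u-\omega(u)<1/2$. A poor or clean bin has $z\le1/4$. It holds two quarters and at most one more item, which contributes at most $\max\{b/4,\,u-3/8\}=b/4$. Its cost is at most $p_0/4+3b/4=0.18+b/2\le1/2$.

\emph{Row 2.} An idle bin has $z<1/2$ and load $1/4$ in all levels. Its cost is at most $p_0/2+b/4=0.34-0.28\,u\le0.235<u-1/8$.

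\emph{Row 3.} If $d\le u$, the claim follows from~\eqref{eq:K}. Otherwise the item of size $d$ is a half that arrived after all priced levels. Until then, a rich bin had load $z\le1-d$. A middle bin had $z<1/2$ and load at most $1/2\le1-d$. The prices add up to less than one, so the cost is at most $1-d$.

\emph{Row 4.} In the priced levels, the bin holds a quarter and at most one half, or at most two halves. In the first case its cost is at most $p_0/4+b/4+u-3/8=u-0.195$. In the second case it is at most $p_0/4+2(u-3/8)\le u$.

\emph{Row 5.} The cost is zero.

\emph{Rows 6 and 7.} The first item contributes at most $u-a$. For a half this was shown above. For a quarter it follows from $b\le4u-1$, which holds for $u\ge3/8$. This settles Row~6. In Row~7 the second item is a half. It contributes at most $\max\{u-c,0\}\le1-u-c$, so the cost is at most $1-a-c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reach}]
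Suppose that the last level is completed with $x<M$ bins. By (R3) and Lemma~\ref{lem:structure}, every bin then has load at most $g_{1/2}(B)+\cO(\eta)$. Indeed, bins of Rows~1 to~4 have load at most $1/2+\cO(\eta)$, and for Rows~5 to~7 the bound is immediate. Lemma~\ref{lem:prices} and~\eqref{eq:full} give
\[
x=\sum_B\ell_{1/2}(B)+\sum_B\bigl(1-\ell_{1/2}(B)\bigr)\ge1.72\,N-\cO(\eta N).
\]
This is at least $M$ if $\eta$ is small enough in terms of $\varepsilon$, a contradiction.
\end{proof}

\section{Proofs from Section~\ref{sec:big}}

We call round $j$ a \emph{half round} or a \emph{quarter round}, according to the first item of $C_j$. All half rounds come first. Once round $i$ is over, we count the partner of $C_i$ as a part of $C_i$. The bin then accounts for a volume of exactly $1$ and for one bin of the optimum. The partner of the current round adds $\cO(1)$ to all estimates.

\begin{proof}[Proof of Lemma~\ref{lem:surplus}]
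An item of size $1-a_j$ only fits into a bin with load at most $a_j<1/2$. This excludes all bins that hold a big item or two items larger than $1/4$. Rich bins and middle bins that are not idle enter Step~3 with load at least $1/2$ and keep a load larger than $a_j$. A bin $C_i$ with $i<j$ has load $a_i>a_j$. In a quarter round, an idle bin that is not reduced has load $1/4+\eta>a_j$. By (R3), a poor bin holds two quarters or only its grain. Each remaining bin takes at most one big item, so every round ends.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:volume}]
Consider round $j$. All surplus items have size at most $1-a_j$. Again we omit terms of order $\eta$ per bin.

Suppose first that this is a half round and that $C_j$ was opened in level $u$. Then $a_j$ equals $u$ up to $\eta$. We compare the volume of each old bin with $g_u$.
\begin{itemize}
\item Bins of Row~1 hold two quarters and one grain at most, so their load is $1/2$.
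\item An idle bin has load at most $1-u$ if it is reduced and at most $5/4-u$ otherwise. The average of these bounds is $9/8-u$.
\item Bins of Row~3 have load at most $\max\{u,d\}$ after their grains have departed.
\item A bin of Row~4 holds a grain and at most one surplus item.
\item Every bin $C_i$ with $i<j$ belongs to Row~5. Each bin of this row accounts for a volume of at most $1$.
\item A bin of Row~6 holds its first item and at most one surplus item. A bin of Row~7 holds its two items.
\end{itemize}
By Lemma~\ref{lem:prices}, the total size is at most
\[
\sum_Bg_u(B)+\cO(\eta N)\le M-0.72\,N+\cO(\eta N)\le N+\cO(\eta N).
\]

Now suppose that this is a quarter round. We claim that an old bin accounts for a volume of at most $1-\frac34z(B)$, on average in the case of idle bins.
\begin{itemize}
\item For clean bins this is trivial.
\item A poor bin has load at most $3/4$ and $z\le1/4$.
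\item A middle bin has $z<1/2$. Its load is at most $1/2$ if it is not idle. If it is idle, its load is at most $3/4$ or $1/4$, depending on whether it is reduced.
\item A rich bin has load at most $\max\{1/4,d\}$, where $d\le1-z$ is the size of its quarter or half, if any.
\end{itemize}
So the total size is at most $M-\frac34N+\cO(\eta N)\le N+\cO(\eta N)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:homes}]
We use the weights of Section~\ref{sec:small} and give weight $1$ to an idle bin that holds a surplus item. The items other than grains then fit into $\sum_Bw(B)+\cO(1)$ bins. For bins that are not idle, the bound $w(B)\le\frac43(1-z(B))$ of Lemma~\ref{lem:weight} remains valid. For an idle bin, the right-hand side is at least $2/3$.

In a quarter round, only reduced idle bins hold surplus items. So the total weight of the idle bins is at most half their number plus one. The total weight of all bins is at most $\frac43(M-N)+\cO(1)$, as claimed.

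Consider a half round, and let $D$ be the number of idle bins with a surplus item. These items are smaller than $5/8$, so each of them fits together with a quarter. Call a quarter \emph{free} if it lies in a rich or middle bin, or in a poor or clean bin with two quarters. For the latter bins we now use the smaller weight $2/3$, so that every free quarter carries a weight of $1/3$. Let $Q$ be the number of free quarters. We pack $\min\{D,Q\}$ of them together with the $D$ surplus items.

\emph{Case 1: $Q\ge D$.}
Each of the $D$ surplus items saves a weight of $1/3$. So every idle bin has a net weight of at most $2/3\le\frac43(1-z(B))$, and the total weight is at most $\frac43(M-N)$.

\emph{Case 2: $Q<D$.}
All free quarters are packed with surplus items and need no weight. We claim that the remaining weight of every old bin is at most $\frac43(1-\ell_q(B))+\cO(\eta)$.
\begin{itemize}
\item Idle bins, and poor or clean bins with fewer than two quarters, have weight at most $1$ and $\ell_q\le1/4+\cO(\eta)$.
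\item A rich or middle bin with a half has weight $1/2$. By Lemma~\ref{lem:structure}, it has $\ell_q=z\le5/8$ if it is rich and $\ell_q\le1/2+2\eta$ if it is middle.
\item All other old bins have no remaining weight.
\end{itemize}
The quarter level was completed, because $C_j$ was opened after it. By~\eqref{eq:full}, the total weight is at most $\frac43(M-N)+\cO(\eta N)$.

In both cases the lemma follows from $\frac43(M-N)\le0.96\,N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
For small items, Lemma~\ref{lem:upper} is the upper bound. The deterministic lower bound follows by ending the input as soon as Step~1 or Step~2 has produced $M$ bins.

It remains to treat randomized algorithms. Fix $\varepsilon$, $\eta$ and $N$, and fix in advance the sequence of sizes used in each level. The adversary makes a bounded number of moves, and up to renaming bins, the algorithm has finitely many replies to each. So there is a finite set $\mathcal I$ of inputs with $N\le\OPT\le(1+\cO(\eta))N$ such that every deterministic algorithm uses $M+N$ bins on at least one of them.

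Let all items depart at the end of each of these inputs, and concatenate $R$ independent and uniformly random members of $\mathcal I$. This keeps $\OPT$ within the same bounds. Fix the random bits of the algorithm. Each of the $R$ parts starts with empty bins, and given the earlier parts, the algorithm acts deterministically on it. So each part forces $M+N$ bins with conditional probability at least $1/|\mathcal I|$. By averaging, some fixed concatenation satisfies
\[
\mathbb E[\ALG]\ge\bigl(1-(1-1/|\mathcal I|)^R\bigr)(M+N).
\]
Letting $R$ tend to infinity gives the bound $2.72$. The same argument with $M$ in place of $M+N$ gives $1.72$ for small items.
\end{proof}

\end{document}
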